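# Tight Randomized Bounds for Block-Aware Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In block-aware caching, moving any number of pages of one block costs the same as moving one. For eviction costs, Coester, Levin, Naor and Talmon gave an $O(\log^2 k)$-competitive randomized algorithm and an $O(\log k)$-approximation, with further losses when blocks have different costs. We give an $O(\log k)$-competitive algorithm for arbitrary block costs, which is optimal. It also achieves the optimal order of ratio against every smaller offline cache. Offline, we give a constant-factor approximation for unit costs and an $O(\log\log k)$-approximation for arbitrary costs. For unit fetching costs and blocks of size $\beta$, we show that the randomized competitive ratio is $\Theta(\beta\log(2k/\beta))$.

## 1. Introduction

Pages are partitioned into blocks of at most $\beta\le k$ pages. Block $B$ has cost $c_B>0$, and $\Delta=c_{\max}/c_{\min}$. Given requests $p_1,\dots,p_T$, an algorithm starts from $C_0=\emptyset$ and chooses caches $C_\tau\ni p_\tau$ with $|C_\tau|\le k$.

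- In the *eviction model*, step $\tau$ costs $c_B$ for each block $B$ meeting $C_{\tau-1}\setminus C_\tau$.
- In the *fetching model*, step $\tau$ costs $c_B$ for each block $B$ meeting $C_\tau\setminus C_{\tau-1}$.

We write $\mathrm{OPT}_h$ for the offline optimum with cache size $h$, and $\mathrm{OPT}=\mathrm{OPT}_k$. Adversaries are oblivious, and $\log$ has base 2.

### Previous results

Beckmann, Gibbons and McGuffey [5] introduced the fetching model. Coester, Levin, Naor and Talmon [7] introduced the eviction model and gave an optimal $k$-competitive deterministic algorithm for it. Their other bounds appear below. To our knowledge they have not been improved.

| Problem | Previous [7] | This paper |
|---|---|---|
| Eviction, randomized online, unit costs | $O(\log^2k)$ | $\Theta(\log k)$ |
| Eviction, randomized online, any costs | $O(\log k\log(k\Delta))$ | $\Theta(\log k)$ |
| Eviction, offline, unit costs | $O(\log k)$ | $O(1)$ |
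| Eviction, offline, any costs | $O(\log(k\Delta))$ | $O(1+\min\{\log\Delta,\log\log2\beta\})$ |
| Fetching, randomized online, unit costs | $\Omega(\beta+\log k)$, $O(\beta\log k)$ | $\Theta(\beta\log(2k/\beta))$ |

Ignoring the blocks gives $O(\beta\log k)$ online and $O(\beta)$ offline in both models. In generalized caching, where items have sizes but are requested as a whole, ratios $O(\log k)$ online [1] and $4$ offline [4] were known.

### New results

**Theorem 1.** Let $1\le h\le k$ and $\rho=\frac{k+1}{k+1-h}$. In the eviction model with arbitrary block costs, there is a randomized online algorithm with cache size $k$ and expected cost
$$O(1+\log\rho)\cdot\mathrm{OPT}_h .$$
It uses $\lceil\log\rho\rceil$ random bits in total and polynomially many arithmetic operations. In particular, it is $O(\log k)$-competitive for $h=k$, and $O(1)$-competitive for $h\le k/2$.

This ratio is optimal up to a constant for all $h$ and $k$, because $\Omega(1+\log\rho)$ is a lower bound already for ordinary paging [8, 11].

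**Theorem 2.** The offline eviction problem has a deterministic polynomial-time algorithm with approximation ratio $O(1+\min\{\log\Delta,\log\log 2\beta\})$.

Proposition 10 gives a matching integrality gap for the linear program we use.

**Theorem 3.** In the fetching model with unit costs, the optimal randomized competitive ratio is $\Theta(\beta\log(2k/\beta))$ for all $1\le\beta\le k$.

### The main idea

Rounding schemes for generalized caching group items into size classes and keep each class balanced across the possible cache states. In block-aware caching, the space freed by an eviction shrinks as its pages are requested again. One eviction can pass through $\log\beta$ classes, and rebalancing at every change would multiply the cost by $\log\beta$.

We make the fractional mass of an eviction *proportional to the space it currently frees*. The mass then halves at each class change, so the rebalancing costs form a geometric series. Making up for the lost mass takes only $\log\beta$ extra doublings in the multiplicative update. Thus $\log\beta$ is added to $\log k$ instead of multiplying it.

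We build on several known ideas. Multiplicative updates with truncated sizes, size classes, and rebalancing in order of cost come from Bansal, Buchbinder and Naor [2, 3] and Adamaszek, Czumaj, Englert and Räcke [1]. Flush variables and rounding by sampling and repair are used in [7].

## 2. Flushes and the virtual cache

Sections 2–5 concern the eviction model.

A *flush* $(B,t)$ removes $B\setminus\{p_t\}$ from the cache at step $t$ and has cost $c_B$. A set $F$ of flushes induces a sequence of caches: at step $t$, add $p_t$ and perform the flushes of that step. The eviction cost of this sequence is at most the total cost $c(F)$. We call $F$ *feasible* if all its caches have size at most $k$.

Let $r_\tau(p)$ be the last step $\le\tau$ at which $p$ was requested. For a set $V$ of pages requested by step $\tau$, and for $t\le\tau$, the *size* of $(B,t)$ is
$$s_{\tau,V}(B,t)=|\{p\in V\cap B: r_\tau(p)<t\}|.$$
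With $\max\emptyset=0$, define
$$\operatorname{free}_{\tau,V}(F)=\sum_B\max\{s_{\tau,V}(B,t):(B,t)\in F,\ t\le\tau\}.$$

**Lemma 4.** Consider a sequence of caches serving the requests whose cache at step $\tau$ has at most $h$ pages. Let $F^*$ consist of the pairs $(B,t)$ such that a page of $B$ is evicted at step $t$. Then $\operatorname{free}_{\tau,V}(F^*)\ge|V|-h$ for every set $V$ of pages requested by step $\tau$.

*Proof.* At least $|V|-h$ pages $p\in V$ are absent at step $\tau$. Each was evicted at a step in $(r_\tau(p),\tau]$. It is therefore counted by the last flush of its block in $F^*$ up to step $\tau$. ∎

Our algorithms choose some special flushes, called *resets*. The cache $V$ induced by the resets alone is the *virtual cache*, and it may have more than $k$ pages. Within step $\tau$, we first add $p_\tau$ to $V$ and then perform resets. We omit the subscripts $\tau,V$ when they are the current step and the current virtual cache. We use three facts.

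- **(S1)** If $t\le t'\le\tau$, then $s(B,t)\le s(B,t')\le|V\cap B|$.
- **(S2)** For fixed $(B,t)$, the size $s(B,t)$ never increases. It is zero after any reset of $B$ at a step $\ge t$. Hence, while it is positive, $V\cap B$ has only grown since the start of step $t$.
- **(S3)** If $F$ contains all resets, then at the end of each step its cache has at most $|V|-\operatorname{free}(F)$ pages.

Fact (S1) is immediate. For (S2), a page enters $V$ only when requested, and a page requested at a step $\ge t$ is not counted in $s(B,t)$. For (S3), the cache of $F$ is a subset of $V$ and contains no page counted by a flush of $F$.

## 3. A balancing lemma

Suppose tokens are inserted and deleted online, starting with none. Every present token must be assigned to one of $N$ *slots*, and a slot may hold many tokens. Each token has a positive cost, which we pay whenever we place it in a slot, whether on insertion or by a later move. A set of tokens is *balanced* if its counts in any two slots differ by at most one.

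**Lemma 5.** Either of the following can be maintained online by an efficient deterministic procedure that pays at most $49$ times the total cost of the inserted tokens.

**(a)** Suppose tokens have colors, tokens of one color have equal cost, and at most $N$ tokens of each color are present at any time. Then the set of all present tokens can be kept balanced, with no two tokens of one color in the same slot.

**(b)** Suppose tokens have a fixed total priority order. Then the $N$ present tokens of highest priority (all of them, if there are fewer) can be kept in distinct slots.

*Proof.* In case (b), give every token its own color. A token has *tier* $v\in\mathbb Z$ if its cost lies in $[6^v,6^{v+1})$.

In case (a), let $Q_v$ be the set of present tokens of tier at least $v$. In case (b), let $Q_v$ be the $N$ highest-priority tokens among these, or all of them if there are fewer. We keep every $Q_v$ balanced and keep colors distinct within each slot. This suffices, since a balanced set of at most $N$ tokens has at most one token per slot.

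We first observe:

$(*)$ If $Q_{v+1}$ is balanced, then so is the set of tokens of $Q_v$ with tier greater than $v$.

In (a), this set equals $Q_{v+1}$. In (b), it is a subset of $Q_{v+1}$, so it has at most one token per slot.

*The procedure.* Suppose a token of tier $w$ is inserted or deleted. An inserted token goes to any slot that lacks its color. The sets $Q_v$ with $v>w$ do not change. Every other $Q_v$ gains at most one token and loses at most one.

Process $v=w,w-1,\dots$ in order, skipping empty tiers, for which $Q_v=Q_{v+1}$. While $Q_v$ is unbalanced, take a slot with the most tokens of $Q_v$ and a slot with the fewest. Their counts differ by at least two. By $(*)$, the first has more tier-$v$ tokens of $Q_v$ than the second.

One of these tokens has a color absent from the second slot. In (b) this is trivial. In (a) it holds because they have distinct colors, and every present token with one of those colors is a tier-$v$ token of $Q_v$. Move this token to the second slot. The move does not affect $Q_{v'}$ for $v'>v$.

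*The number of moves.* Let $\ell_1,\dots,\ell_N$ be the counts of $Q_v$ in the slots, and put
$$\Phi_v=\min_{q\in\mathbb Z}\sum_i\operatorname{dist}(\ell_i,\{q,q+1\}).$$
This is zero exactly when $Q_v$ is balanced. Changing one count by one changes $\Phi_v$ by at most one.

If $Q_v$ is unbalanced, a minimizing $q$ satisfies $\min_i\ell_i\le q$ and $\max_i\ell_i\ge q+1$, since otherwise shifting $q$ by one would reduce the sum. At least one of these two inequalities is strict. Each move at tier $v$ therefore reduces $\Phi_v$ by at least one.

Before the update, $\Phi_v$ was zero. Hence the number $\mu_v$ of moves at tier $v$ satisfies
$$\mu_v\le2+2\sum_{v<v'\le w}\mu_{v'}.$$
By induction, $\mu_v\le2\cdot3^{w-v}$. The moves cost at most
$$\sum_{v\le w}2\cdot3^{w-v}\,6^{v+1}=24\cdot6^w.$$
Charge each token for its first placement and for the moves following its insertion and deletion. The charge is at most $1+24+24$ times its cost. ∎

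## 4. The online algorithm

Let $N=2^{\lceil\log\rho\rceil}$. We construct $N$ feasible sets of flushes, deterministically and online. The randomized algorithm follows one of them, chosen uniformly at the start.

### 4.1 The fractional process

The process maintains a virtual cache $V$ and a weight $u(B,t)$ for each flush, initially zero. For each *level* $j\ge0$, define the masses
$$Y_{B,j}=2^j\sum_{t\le\tau:\ s(B,t)\ge2^j}u(B,t),\qquad M_B=\sum_jY_{B,j}.$$
When $s(B,t)>0$, let $\hat s(B,t)$ be the largest power of two not exceeding $s(B,t)$. Then
$$M_B=\sum_{t:\ s(B,t)>0}(2\hat s(B,t)-1)\,u(B,t)\ \ge\ \sum_t s(B,t)\,u(B,t).\tag{1}$$

Whenever $|V|>k$, put
$$D=|V|-h,\qquad a(B,t)=\min\Big\{\frac{s(B,t)}D,1\Big\},\qquad \Gamma=\sum_{B,j}\min\Big\{\frac{2^j}D,1\Big\}Y_{B,j}.$$
Since $|V|\ge k+1$, we have
$$D\ge|V|/\rho\ge|V|/N.\tag{2}$$

**Step $\tau$.** Add $p_\tau$ to $V$. While $|V|>k$ and $\Gamma<7$, perform the following *round*.

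1. Let $\eta=\min\{c_B:s(B,\tau)>0\}$.
2. For every flush $(B,t)$ with $t\le\tau$ and $s(B,t)>0$, increase $u(B,t)$ by
$$\frac{\eta\,a(B,t)}{c_B}\left(u(B,t)+\frac{\mathbf 1[t=\tau]}{N\,|V\cap B|}\right).$$
3. Reset every block $B$ with $M_B>1$.

The minimum defining $\eta$ exists because $V$ contains a page other than $p_\tau$. By (S2), masses increase only in item 2, and a reset of $B$ makes $M_B$ zero. Therefore
$$M_B\le1\quad\text{at the start of every round and at the end of every step.}\tag{3}$$

In each round, a block attaining $\eta$ gains mass at least $1/(N|V|^2)$. This block can be kept fixed until a reset occurs, and each reset shrinks $V$. So each step has polynomially many rounds.

Let $A_{B,j}$ be the sum of all increases of $Y_{B,j}$ so far. At the end of the input, put
$$X=\sum_{B,j}c_BA_{B,j},\qquad \Psi=\sum_{\text{rounds}}\eta .$$
Each reset of $B$ destroys more than one unit of $M_B$, so the resets cost at most $X$ in total.

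**Lemma 6.** $X\le30\Psi$.

*Proof.* By (1), a round contributes to $X$ at most
$$2\eta\sum_{B,t}a(B,t)\hat s(B,t)u(B,t)\;+\;2\eta\sum_B\frac{a(B,\tau)\hat s(B,\tau)}{N|V\cap B|}.$$
Here the sums range over flushes of positive size, and all values are taken at the start of the round.

We have $a\le2\min\{\hat s/D,1\}$. At level $\log\hat s$ alone, a flush contributes $\min\{\hat s/D,1\}\,\hat s\,u$ to $\Gamma$. So the first term is at most $4\eta\Gamma<28\eta$.

By (S1) and (2), the second term is at most
$$\frac{2\eta}N\sum_Ba(B,\tau)\le\frac{2\eta|V|}{ND}\le2\eta.\qquad∎$$

**Lemma 7.** Let $\Lambda=1+\log(1+2N^2)$. Then $\Psi\le2\Lambda\cdot\mathrm{OPT}_h$.

*Proof.* Call $(B,t)$ *significant* in a round of a step $\tau\ge t$ if $s(B,t)>|V\cap B|/(2N)$ at the start of the round. We claim that every flush satisfies
$$\sum_{\text{rounds where }(B,t)\text{ is significant}}\eta\,a(B,t)\le\Lambda c_B.\tag{4}$$

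Consider the last round in which $(B,t)$ is significant, and let $m$ be the value of $|V\cap B|$ at its start. With $m$ fixed, follow the quantity
$$Z=\frac1{Nm}+\sum_{t'\ge t}u(B,t')$$
from the start of step $t$ to the start of that round. Initially $Z=1/(Nm)$.

Throughout this period, (S2) gives $s(B,t)>0$ and $|V\cap B|\le m$. By (S1), we have $\eta\le c_B$, and $a(B,t')\ge a(B,t)$ for $t\le t'\le\tau$. Each round in the period therefore multiplies $Z$ by at least
$$1+\frac{\eta\,a(B,t)}{c_B}\ \ge\ 2^{\eta\,a(B,t)/c_B},$$
where we used $1+z\ge2^z$ on $[0,1]$.

At the end of the period, (1), (3) and (S1) give
$$\sum_{t'\ge t}u(B,t')\le\frac1{s(B,t)}\le\frac{2N}m .$$
Thus $Z$ has grown by a factor of at most $1+2N^2$. The rounds in the period contribute at most $c_B\log(1+2N^2)$ to (4), and the last significant round contributes at most $\eta\le c_B$. This proves (4).

Now let $F^*$ be the set of flushes obtained as in Lemma 4 from an optimal solution with cache size $h$. Then $c(F^*)=\mathrm{OPT}_h$. In any round, take for each block its latest flush in $F^*$ up to the current step, if there is one. By Lemma 4, their sizes sum to at least $D$.

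By (2), the insignificant ones among them have total size at most $|V|/(2N)\le D/2$. Hence the significant flushes of $F^*$ satisfy $\sum a(B,t)\ge1/2$. Multiplying by $\eta$, summing over rounds and applying (4) gives $\Psi/2\le\Lambda\,c(F^*)$. ∎

### 4.2 Rounding

At the end of each step, for each block $B$ and level $j$, declare a token $(B,j,i)$ *present* for every integer $i$ with
$$N(A_{B,j}-Y_{B,j})<i\le NA_{B,j}.$$
This token has color $B$, cost $c_B$ and size $2^j$.

Both ends of the range are nonnegative and nondecreasing in time. So each token is inserted at most once, and all tokens together cost at most $NX$. The number of present tokens for $(B,j)$ is at least $NY_{B,j}-1$, and by (3) it is at most $N$.

**Lemma 8.** If a token $(B,j,i)$ is present at the ends of steps $t$ and $\tau\ge t$, then $s(B,t)\ge2^j$ at the end of step $\tau$.

*Proof.* Write $A(\cdot)$ and $Y(\cdot)$ for the values of $A_{B,j}$ and $Y_{B,j}$ at the end of a step. Suppose $s(B,t)<2^j$ at the end of step $\tau$. By (S1), only flushes $(B,t')$ with $t'>t$ contribute to $Y(\tau)$.

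All weight of the contributing flushes was added after step $t$. By (S2), they had size at least $2^j$ when it was added. Hence $Y(\tau)\le A(\tau)-A(t)$. This gives $i\le NA(t)\le N(A(\tau)-Y(\tau))$, so the token is absent at step $\tau$, a contradiction. ∎

We maintain several separate assignments of tokens to the same $N$ slots.

- For each level $j$, apply Lemma 5(a) to the tokens of level $j$.
- Apply Lemma 5(b) to all tokens. Larger size means higher priority, and ties are broken in a fixed way.

Update the assignments at the end of each step, processing deletions before insertions.

For each slot $\ell$, let $F_\ell$ consist of all resets, together with every $(B,t)$ such that some assignment places a token of color $B$ in slot $\ell$ during step $t$. These sets are built online.

**Lemma 9.** Every $F_\ell$ is feasible.

*Proof.* Consider the end of a step. By (S3), we may assume $|V|>k$, and it suffices to prove $\operatorname{free}(F_\ell)\ge D$. The loop has stopped, so $\Gamma\ge7$.

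Applying Lemma 8 to the step in which a token was last placed gives:

$(**)$ If slot $\ell$ holds a token of color $B$ and size $2^j$ in some assignment, then $F_\ell$ contains a flush of $B$ of current size at least $2^j$.

Let $n_j$ be the number of present tokens of level $j$. We have $Y_{B,j}=0$ unless $2^j\le|V\cap B|$, so (2) gives
$$\sum_j\min\{2^j,D\}\frac{n_j}N\ \ge\ \Gamma D-\sum_B\frac{2|V\cap B|}N\ \ge\ 5D.\tag{5}$$

Suppose at least $N$ present tokens have size at least $D$. Then the priority assignment puts one of them in every slot, and $(**)$ finishes the proof.

Otherwise, tokens of size at least $D$ contribute less than $D$ to (5). The level assignments then give slot $\ell$ tokens of total size at least
$$\sum_{j:\,2^j<D}2^j\lfloor n_j/N\rfloor\ \ge\ 4D-\sum_{j:\,2^j<D}2^j\ \ge\ 2D.$$
Among these tokens, those of one color have distinct levels. The largest of each color therefore accounts for at least half of that color's total size. By $(**)$, $\operatorname{free}(F_\ell)\ge D$. ∎

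**Proof of Theorem 1.** Choose $\ell$ uniformly using $\log N$ random bits, and follow $F_\ell$. Each token takes part in two assignments. By Lemmas 5, 6 and 7, the expected cost is at most
$$X+\frac{2\cdot49\cdot NX}{N}=99X\le5940\,\Lambda\cdot\mathrm{OPT}_h .$$
Since $N<2\rho$, we have $\Lambda=O(1+\log\rho)$. ∎

## 5. Offline approximation

Assume that more than $k$ distinct pages are requested, since otherwise $\mathrm{OPT}=0$. Discard blocks that are never requested, leaving at most $T^2$ flushes. In this section $N=T^2$. For a vector $x$ indexed by flushes, write $c(x)=\sum_{B,t}c_B\,x(B,t)$.

### 5.1 The relaxation

We minimize $c(\phi)$ subject to $0\le\phi\le1$ and the following constraints. For every step $\tau$ and every set $V$ of more than $k$ pages requested by step $\tau$,
$$\sum_{B,\ t\le\tau}\min\{s_{\tau,V}(B,t),\,|V|-k\}\,\phi(B,t)\ge|V|-k.\tag{LP}$$
By Lemma 4, this program has a feasible point of cost $\mathrm{OPT}$.

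Given any $\phi\ge0$, set $x=\lfloor37N\phi\rfloor/N$ coordinatewise, and call $x(B,t)$ the *mass* of $(B,t)$. Scan the steps in order. Reset $B$ at step $\tau$ if its flushes after its previous reset, up to and including step $\tau$, have total mass greater than 1. These resets cost at most $c(x)$, and their number is at most $\|x\|_1$.

Let $V_\tau$ be the resulting virtual cache at the end of step $\tau$. Put $s_\tau=s_{\tau,V_\tau}$ and $D_\tau=|V_\tau|-k$. By (S2),
$$\sum_{t\le\tau:\ s_\tau(B,t)>0}x(B,t)\le1\qquad\text{for all }B,\tau.\tag{6}$$

Suppose $\phi$ satisfies (LP) for the at most $T$ pairs $(\tau,V_\tau)$ with $D_\tau>0$. Rounding down loses at most $1/N$ in each of at most $N$ coordinates, so
$$\sum_{B,\ t\le\tau}\min\{s_\tau(B,t),D_\tau\}\,x(B,t)\ge36D_\tau\qquad\text{whenever }D_\tau>0.\tag{7}$$

We find such a $\phi$ by the round-or-separate method of Carr, Fleischer, Leung and Phillips [6]. For budgets $G=c_{\min},2c_{\min},4c_{\min},\dots$, run the ellipsoid method on (LP) with the added constraint $c(\phi)\le G$. At a query point, check the bounds, the budget, and the constraints $(\tau,V_\tau)$ determined by that point. Return a violated constraint if there is one, and otherwise accept the point.

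If no point is accepted, the ellipsoid method certifies in polynomial time that the polytope is empty [9]. This cannot happen when $G\ge\mathrm{OPT}$. We thus obtain $x$ satisfying (6), (7) and $c(x)\le74\,\mathrm{OPT}$.

A *sample* contains each flush independently with probability $\min\{1,x(B,t)\}$. Let $S$ be the union of $\lambda\ge1$ independent samples, so $\mathbb E\,c(S)\le\lambda c(x)$. Our solution consists of the resets, $S$, and some *repairs*. We give two repair schemes, and both use the following facts.

- **(P1)** A sample meets a set of flushes of total mass $m\le1$ with probability at least $1-e^{-m}\ge m/2$.
- **(P2)** If $Z$ is a sum of independent $[0,1]$-valued variables and $\mathbb EZ\ge4q$, then $\Pr[Z<q]\le e^{-q}$.

For (P2), use $e^{-z}\le1-z/2$ on $[0,1]$ to get $\Pr[Z<q]\le e^q\,\mathbb Ee^{-Z}\le e^{q-\mathbb EZ/2}$.

### 5.2 Ratio $O(1+\log\Delta)$

Partition time into *epochs*, the first starting at step 1. If the current epoch began at $t_0$, a step $\tau>t_0$ begins a new epoch when it has a reset, or when the flushes at steps in $(t_0,\tau]$ have total mass greater than 1. There are at most $2\|x\|_1\le2c(x)/c_{\min}$ epochs after the first.

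Fix an epoch $[t_0,t_1]$ and let $D=D_{t_1}$. We have $V_{t_0}\subseteq\dots\subseteq V_{t_1}$, so nothing is needed if $D\le0$. Assume $D>0$.

The flushes at steps in $(t_0,t_1]$ contribute at most $D$ to (7) at step $t_1$. Hence
$$\sum_Bw_B\ge35D,\qquad\text{where }w_B=\sum_{t\le t_0}\min\{s_{t_1}(B,t),D\}\,x(B,t).$$
Flushes at step 1 have size zero, so this is not the first epoch.

Put $z_B=\min\{s_{t_1}(B,t_0),D\}$. By (S1) and (6), $w_B\le z_B$. Order the blocks by decreasing $z_B$. Let $\mathcal G$ be the shortest prefix whose $z$-values sum to at least $D$, and let $g=|\mathcal G|$. That sum is less than $2D$. So the blocks outside $\mathcal G$ have $z_B\le2D/g$, and their $w$-values sum to at least $33D$.

Call the epoch *bad* if
$$\sum_B\max\{s_{t_1}(B,t):(B,t)\in S,\ t\le t_0\}<D.$$
Repair a bad epoch by adding $(B,t_0)$ for all $B\in\mathcal G$, at cost at most $g\,c_{\max}$.

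*Feasibility.* After repair, the chosen flushes at steps $\le t_0$ free at least $D$ pages at step $t_1$. By (S2), they free at least $D\ge D_\tau$ pages at every step $\tau$ of the epoch. Feasibility follows from (S3).

*Cost.* In one sample, let $W_B$ be the maximum of $\min\{s_{t_1}(B,t),D\}$ over the sampled flushes of $B$ with $t\le t_0$. By (6) and (P1),
$$\mathbb EW_B=\sum_{r\ge1}\Pr[W_B\ge r]\ge w_B/2.$$
Thus $Z=\frac g{2D}\sum_{B\notin\mathcal G}W_B$ is a sum of independent $[0,1]$-valued variables with mean at least $33g/4\ge4g$. If the epoch is bad, then $Z<g$ in all $\lambda$ samples. By (P2), this has probability at most $e^{-\lambda g}$.

The expected repair cost of the epoch is at most $c_{\max}\,g\,e^{-\lambda g}\le c_{\max}e^{-\lambda}$. Over all epochs it is at most $2\Delta e^{-\lambda}c(x)$. Taking $\lambda=1+\lceil\ln\Delta\rceil$ gives total expected cost $O(1+\log\Delta)\cdot\mathrm{OPT}$.

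### 5.3 Ratio $O(1+\log\log2\beta)$

There are $L=1+\lfloor\log\beta\rfloor$ levels $j$ with $2^j\le\beta$. Fix one of them. Associate with each flush $(B,t)$ the set
$$\{\tau\in[t,T]:s_\tau(B,t)\ge2^j\}.$$
By (S2), this is an interval, possibly empty. Give it color $B$, cost $c_B$ and mass $x(B,t)$. Let $y_j(\tau)$ be the total mass of the intervals containing $\tau$. By (6), each color contributes at most 1 to this total.

For a family $J$ of these intervals, let $c_x(J)$ be the sum of cost times mass over $J$.

**Claim.** In polynomial time we can find $J'\subseteq J$ of cost at most $49c_x(J)$ with the following property. For every integer $q$, each step covered by mass at least $q$ in $J$ is covered by at least $q$ colors in $J'$.

To prove this, represent the interval of $(B,t)$ by $Nx(B,t)$ tokens that are present during that interval. Apply Lemma 5(a), processing deletions first. Choose the slot with the smallest total placement cost, and let $J'$ consist of the intervals that ever had a token placed there. Its cost is at most $49c_x(J)$. When at least $qN$ tokens are present, that slot holds at least $q$ tokens of distinct colors. This proves the claim.

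*Repairs.* For each integer $q\ge1$, let $U_q=\{\tau:y_j(\tau)\ge9q\}$. This set is empty for $q>T$. From left to right, split $U_q$ into *segments* of consecutive elements. Make each segment $\sigma$ as long as possible, subject to the intervals containing all of $\sigma$ having total mass at least $8q$.

Let $\sigma^+$ be $\sigma$ together with the next element of $U_q$, or with $T+1$ if there is none. Let $J_\sigma$ be the family of intervals that meet $\sigma$ but do not contain $\sigma^+$. It has two properties.

- The intervals containing $\sigma^+$ have mass less than $8q$. So $J_\sigma$ covers each step of $\sigma$ with mass at least $q$.
- For fixed $q$, an interval belongs to $J_\sigma$ only if $\sigma$ is the first or last segment it meets. So $\sum_\sigma c_x(J_\sigma)\le2c(x)$.

Call $\sigma$ *bad* if the intervals of $S$ containing all of $\sigma$ have fewer than $q$ colors. Repair a bad segment by adding the flushes that the claim selects from $J_\sigma$. Do this for all $j$, $q$ and $\sigma$.

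*Cost.* In one sample, the number of colors having an interval that contains $\sigma$ is a sum of independent indicators. By (P1), its mean is at least $4q$. By (P2), $\sigma$ is bad with probability at most $e^{-\lambda q}$. The expected cost of all repairs is therefore at most
$$L\sum_{q\ge1}98e^{-\lambda q}c(x)\le196Le^{-\lambda}c(x).$$
Taking $\lambda=1+\lceil\ln L\rceil$ gives total expected cost $O(1+\log L)\cdot\mathrm{OPT}$.

*Feasibility.* Let $F$ be the final set, and fix $\tau$ with $D=D_\tau>0$. For each $j$, at least $\lfloor y_j(\tau)/9\rfloor$ blocks have a flush in $F$ of size at least $2^j$ at step $\tau$.

Every integer $m\ge0$ satisfies $m\le\sum_{j:\,2^j\le m}2^j\le2m$. The first inequality and (7) give $\sum_{j:\,2^j\le D}2^jy_j(\tau)\ge36D$. The second gives
$$\operatorname{free}_{\tau,V_\tau}(F)\ge\frac12\sum_{j:\,2^j\le D}2^j\lfloor y_j(\tau)/9\rfloor\ge\frac12(4D-2D)=D.$$
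Feasibility follows from (S3).

### 5.4 Derandomization

In both schemes, every outcome is feasible. We bounded its cost by $c(x)+c(S)$ plus polynomially many terms, each a fixed price times the indicator of a bad event.

Flushes belong to $S$ independently. Each bad event says that a sum of independent integer variables in $[0,T]$, one per block, is below a threshold. Its probability can be computed by dynamic programming, even after the membership of some flushes is fixed. The method of conditional expectations therefore achieves the same bounds deterministically. Taking the cheaper of the two solutions proves Theorem 2. ∎

### 5.5 A matching integrality gap

**Proposition 10.** For every $d\ge2$ there is an instance with $\log\Delta=\Theta(d)$ and $\log\log\beta=\Theta(d)$ on which (LP) has integrality gap at least $d/3$.

*Proof.* We embed the standard set cover gap instance over $\mathbb F_2^d$. Let $n=2^d-1$, and let $e_1,\dots,e_n$ be the nonzero vectors. Put $m_i=(n+1)^{n-i}$ for $1\le i\le n$, and $m_{n+1}=0$.

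For each nonzero vector $v$, create a block $B_v$ of cost $n$. Create one more block $P$ of cost 1. Every block has $\beta=m_1$ pages, and $k=nm_1$.

First request all pages of all the blocks $B_v$. Then run stages $i=1,\dots,n$. Stage $i$ begins at step $t_i$ and makes $nd$ passes over the following pages:

- the first $m_i$ pages of $P$;
- all but the first $m_i$ pages of each $B_v$ with $\langle v,e_i\rangle=1$;
- all but the first $m_{i+1}$ pages of each $B_v$ with $\langle v,e_i\rangle=0$.

Suppose a solution costs less than $nd$. It evicts from fewer than $d$ of the blocks $B_v$, so some $e_i$ is orthogonal to all their indices. Some pass of stage $i$ has no eviction. After that pass, the cache holds all pages of the pass and all pages of the untouched blocks $B_v$. These are at least $k-nm_{i+1}+m_i>k$ pages, a contradiction. Thus $\mathrm{OPT}\ge nd$.

Now set $\phi(P,t_i)=1$ for all $i$ and $\phi(B_v,t_1)=2^{1-d}$ for all $v$, with all other coordinates zero. Then $c(\phi)\le3n$. There are no constraints before stage 1, so fix a step $\tau$ of stage $i$.

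If $\langle v,e_i\rangle=1$, the flushes $(P,t_1),\dots,(P,t_n),(B_v,t_1)$ induce a cache of size at most $k$ at step $\tau$. By Lemma 4, their indicator vector satisfies every constraint for step $\tau$. The average of these vectors over the $2^{d-1}$ such $v$ is at most $\phi$ coordinatewise. So $\phi$ is feasible. ∎

## 6. Fetching costs

We now prove Theorem 3. Let $H_m$ denote the $m$-th harmonic number.

**Lower bound.** The case $k=1$ is trivial. For $k\ge2$, put $b=\min\{\beta,\lfloor k/2\rfloor\}$. Use $k+1$ blocks of $\beta$ pages each. Begin by requesting a set $W$ of $k$ pages, and then repeat the following phase.

Choose a set $P$ of $b$ pages from one block disjoint from $W$. Let $q_1,\dots,q_k$ be a uniformly random ordering of $W$. For $i=1,\dots,k-b$, round $i$ requests all of $P\cup\{q_1,\dots,q_i\}$. Finally, replace $W$ by $P\cup\{q_1,\dots,q_{k-b}\}$.

An offline algorithm pays 1 per phase by moving to the new $W$ at the start of the phase.

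Consider a deterministic online algorithm at the start of round $i$. If it lacks a page of $P\cup\{q_1,\dots,q_{i-1}\}$, it pays at least 1 in this round. Otherwise it lacks at least $b$ of the other $k-i+1$ pages of $W$. Given the history, $q_i$ is uniform among those pages, so the algorithm pays with probability at least $b/(k-i+1)$.

Its expected cost per phase is therefore at least
$$b(H_k-H_b)\ge\frac b2\lfloor\log(k/b)\rfloor=\Omega(\beta\log(2k/\beta)),$$
using $b\ge\beta/3$ and $k/b\ge\max\{2,k/\beta\}$. Taking arbitrarily many phases and applying Yao's principle gives the lower bound.

**Upper bound.** Run the randomized marking algorithm of Fiat et al. [8], ignoring the blocks. Qin and Etesami [10] use a calculation similar to the following one for file-bundle caching.

Split the input greedily into maximal phases with at most $k$ distinct pages. For $i\ge2$, let $m_i\ge1$ be the number of pages requested in phase $i$ but not in phase $i-1$. The standard analysis [8] bounds the expected number of faults in phase $i$ by
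$$m_i(1+H_k-H_{m_i})\le m_i\big(1+\ln(k/m_i)\big).$$
This is at most $\beta(1+\ln(k/\beta))\lceil m_i/\beta\rceil$. For $m_i\ge\beta$ that is immediate. For $m_i<\beta$ it holds because $m(1+\ln(k/m))$ is increasing on $(0,k]$.

Any solution fetches at least $m_i$ pages during phases $i-1$ and $i$, and so pays at least $\lceil m_i/\beta\rceil$ there. Hence $\sum_{i\ge2}\lceil m_i/\beta\rceil\le2\,\mathrm{OPT}$. The expected cost of marking is at most
$$k+2\beta\big(1+\ln(k/\beta)\big)\,\mathrm{OPT}.\qquad∎$$

## 7. A remaining question

We do not know whether the offline eviction problem with arbitrary block costs has a constant-factor approximation. By Proposition 10, such a result would need a stronger lower bound on the optimum than (LP).
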